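\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hw}{\hat{w}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\et}{\quad\text{and}\quad}

\begin{document}

\title[The bounds of Davenport and Schmidt]
{On the optimality of the bounds of Davenport and Schmidt in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1969, Davenport and Schmidt estimated the two uniform exponents of
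approximation attached to the first $n$ powers of a transcendental number,
and its exponent of approximation by algebraic integers of degree at most
$n$. For large $n$, their three bounds differ from the generic values by a
factor $2$. We show that, over a field of Laurent series of positive
characteristic, this factor is best possible in all three problems. For the
uniform exponent of polynomial approximation, we also find the order of the
next term: its supremum falls short of $2n$ by a quantity of exact order
$\sqrt n$. The examples are explicit $p$-adic powers of $1+1/T$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In their paper \cite{DS} on approximation by algebraic integers,
H.~Davenport and W.~M.~Schmidt limit the extent to which Dirichlet's theorem
can be improved, at all scales at once, for a point $(1,\xi,\dots,\xi^n)$.
Their estimates leave a gap of a factor $2$, and it is a basic problem to
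locate the truth within that gap. The problem makes sense for Laurent series
as well as for real numbers. Our purpose is to solve it, asymptotically in
$n$, for Laurent series over any field of positive characteristic.

Let $k$ be a field, and put $A=k[T]$, $K=k(T)$ and $K_\infty=k((1/T))$. We
use the absolute value of $K_\infty$ for which $|a|=e^{\deg a}$ when
$a\in A\setminus\{0\}$, and we extend it to an algebraic closure. The norm
$\|P\|$ of a polynomial $P$ in $X$ is the largest absolute value of its
coefficients. If $\beta$ is integral over $A$, its height $H(\beta)$ is the
norm of its monic minimal polynomial. We refer to \cite{BB,Gu} for
approximation by algebraic elements in this setting.

\begin{definition}\label{intro:def}
Let $\xi\in K_\infty$ be transcendental over $K$ and let $n\ge1$.
\begin{itemize}
\item[1)] $\hw_n(\xi)$ is the supremum of the numbers $w$ such that, for each
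large $t$, some non-zero $P\in A[X]$ of degree at most $n$ satisfies
$\|P\|\le e^t$ and $|P(\xi)|\le e^{-wt}$.
\item[2)] $\hl_n(\xi)$ is the supremum of the numbers $\lambda$ such that,
for each large $q$, some non-zero $(y_0,\dots,y_n)\in A^{n+1}$ satisfies
\begin{equation}\label{intro:eq}
 |y_0|\le e^q \et |y_0\xi^l-y_l|\le e^{-\lambda q}\quad(1\le l\le n).
\end{equation}
\item[3)] $\tau_n(\xi)$ is the supremum of the numbers $\tau$ such that
$|\xi-\beta|\le H(\beta)^{-\tau}$ for elements $\beta$ of arbitrarily large
height which are integral over $A$ and of degree at most $n$.
\end{itemize}
\end{definition}

Dirichlet's theorem gives $\hw_n\ge n$ and $\hl_n\ge 1/n$, and the generic
value of $\tau_n$ is $n$. For the analogous exponents of a transcendental
real number, Davenport and Schmidt prove that
\[
 \hw_n\le 2n-1,\qquad \hl_n\le \frac{1}{\lfloor n/2\rfloor},\qquad
 \tau_n\ge\Big\lfloor\frac{n+1}{2}\Big\rfloor\qquad(n\ge3),
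\]
with sharper estimates in small degree. Roy showed in \cite{Ro1,Ro2} that
their estimates for $\hl_2$ and $\tau_3$ are optimal. For larger $n$, the
bounds were refined by Laurent \cite{La}, by Bugeaud and Schleischitz
\cite{BS} and by Badziahin \cite{Ba}, among others. The best asymptotic
bounds that we know of in the literature are
\[
 \hw_n\le 2n-\tfrac13n^{1/3}\et \hl_n\le (n/2+a\sqrt n+1/3)^{-1},
\]
for large $n$ and some $a>0$. They are due respectively to Po\"els \cite{Po}
and to Po\"els and Roy \cite{PR}. Po\"els suggests that $n^{1/3}$ might
become $n^{1/2}$ if the difficulties caused by reducible polynomials could be
avoided. Our first result shows that $n^{1/2}$ is the correct order in
positive characteristic.

\begin{theorem}\label{thm:A}
Let $n\ge1$. Each transcendental $\xi\in K_\infty$ satisfies
\[
 \hw_n(\xi)\le 2n-\lfloor\sqrt n/23\rfloor.
\]
If $k$ has characteristic $p>0$, there is a transcendental $\xi\in K_\infty$
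with
\[
 \hw_n(\xi)\ge 2n-3\sqrt{pn}.
\]
\end{theorem}

The second result deals with the other two exponents.

\begin{theorem}\label{thm:B}
Suppose that $k$ has characteristic $p>0$. There is a constant $c_p$,
depending only on $p$, such that for each sufficiently large $n$ some
transcendental $\xi\in K_\infty$ satisfies
\[
 \hl_n(\xi)\ge \big(n/2+c_pn^{2/3}\big)^{-1}
 \et
 \tau_n(\xi)\le n/2+c_pn^{2/3}.
\]
\end{theorem}

The bounds of Davenport and Schmidt for $\hl_n$ and $\tau_n$ remain valid in
$K_\infty$, as we check in Section~\ref{sec:DS}. This leads to the following
conclusion.

\begin{corollary}\label{intro:cor}
If $k$ has positive characteristic then, as $n\to\infty$,
\[
 \sup_\xi \hw_n(\xi)\sim 2n,\qquad
 \sup_\xi \hl_n(\xi)\sim \frac2n,\qquad
 \inf_\xi \tau_n(\xi)\sim \frac n2,
\]
where $\xi$ runs through the transcendental elements of $K_\infty$.
\end{corollary}

In particular, the factor $2$ cannot be lowered for real numbers by an
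argument which applies equally to $\bF_p[T]$. We make no claim about the
extremal values in the real case, and we do not know whether the exponent
$2/3$ in Theorem~\ref{thm:B} is optimal.

Mahler \cite{Ma2} observed that Liouville's inequality is sharp in
characteristic $p$, and Osgood \cite{Os} gave examples of this among the
roots of $1+1/T$. In Section~\ref{sec:con}, we take a limit of such roots,
with indices alternating between two nearby integers. Each root has a
rational approximation of Liouville quality, and a Frobenius power of that
approximation determines the next root. Small polynomials are then obtained
as products, while simultaneous approximations are obtained as traces of
units (Section~\ref{sec:sim}). The upper bound of Theorem~\ref{thm:A}
occupies Sections~\ref{sec:gaps} and~\ref{sec:rel}. Assuming that it fails,
we show that good irreducible polynomials occur at closely spaced heights.
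They satisfy linear relations of small degree, whose determinants contradict
Gel'fond's criterion. The pieces are assembled in Section~\ref{sec:proof}.

\section{Notation and basic estimates}\label{sec:not}

Let $\xi\in K_\infty$ with $|\xi|\le1$. This restriction is harmless, because
the three exponents do not change when an element of $A$ is added to $\xi$.
A non-zero $P\in K[X]$ is proportional to a primitive polynomial $P_0$ of
$A[X]$, and we put
\[
 h(P)=\log\|P_0\| \et u(P)=\log\|P\|-\log|P(\xi)|.
\]
These are non-negative integers, except that $u(P)=\infty$ when $P(\xi)=0$.
They are unchanged when $P$ is multiplied by an element of $K^*$ and, by
Gauss's lemma, they are additive on products.

\begin{lemma}\label{not:det}
If $P_1,\dots,P_N$ form a basis of the space of polynomials of $K[X]$ of
degree less than $N$, then $\min_i u(P_i)\le h(P_1)+\cdots+h(P_N)$. In
particular, non-zero coprime polynomials $P,Q\in K[X]$ satisfy
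\begin{equation}\label{not:res}
 \min\{u(P),u(Q)\}\le \deg(Q)h(P)+\deg(P)h(Q).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the $P_i$ are primitive. The determinant of their
coefficients is then a non-zero element of $A$. It does not change if we
replace the constant coefficient of each $P_i$ by $P_i(\xi)$, whose absolute
value is $e^{h(P_i)-u(P_i)}$. The first assertion follows upon expanding this
determinant. For the second, we use the polynomials $X^lP$ with
$0\le l<\deg Q$ and $X^lQ$ with $0\le l<\deg P$. The case where $P$ or $Q$ is
constant is trivial.
\end{proof}

\begin{definition}
We say that $\xi$ has \emph{property $U(n,w)$} if, for each large real $t$,
there is a non-zero $P\in K[X]$ with $\deg P\le n$, $h(P)\le t$ and
$u(P)\ge wt$.
\end{definition}

For transcendental $\xi$, we clearly have
\begin{equation}\label{not:U}
 \hw_n(\xi)>w\ \Longrightarrow\ U(n,w)\ \Longrightarrow\ \hw_n(\xi)\ge w-1.
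\end{equation}
Moreover, $u$ is then bounded on any set of polynomials on which the degree
and $h$ are bounded. Indeed, the values at $\xi$ of the corresponding
primitive polynomials are non-zero elements of a finite dimensional
$k$-subspace of $K_\infty$, and the absolute value takes finitely many values
on such a subspace.

The next lemma adapts arguments of \cite{DS} and \cite{BS}. Its last part is
the form of Gel'fond's criterion that we need.

\begin{lemma}\label{not:gel}
Suppose that $\xi$ is transcendental and has property $U(n,w)$ with $w>0$.
\begin{itemize}
\item[(i)] If $Z\in K[X]$ is irreducible and $h(Z)$ is large enough, there
is a polynomial $P$ coprime to $Z$ with $\deg P\le n$, $h(P)<h(Z)$ and
$u(P)\ge wh(Z)$.
\item[(ii)] There is a constant $C\ge0$ such that
$u(Z)\le(n+\deg Z)h(Z)+C$ for each irreducible $Z$ with $\deg Z\le n$ and
$\deg Z<w-n$.
\item[(iii)] We have $w\le2n$.
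\end{itemize}
\end{lemma}

\begin{proof}
For (i), we apply $U(n,w)$ with $t<h(Z)$ so close to $h(Z)$ that
$[wt,wh(Z))$ contains no integer. Since $h(P)<h(Z)$, the resulting polynomial
$P$ is not divisible by $Z$. For large $h(Z)$, Part (ii) follows from (i) and
\eqref{not:res}. The other polynomials $Z$ have bounded $u(Z)$. Finally, if
$w>2n$, then (ii) and additivity give $u(P)\le2nh(P)+nC$ for each non-zero $P$
of degree at most $n$, against $U(n,w)$.
\end{proof}

\section{A family of $p$-adic powers}\label{sec:con}

Here and in the next section, $k$ has characteristic $p>0$. Put $f=1+1/T$.
For each power $Q$ of $p$, we have $f^Q=1+T^{-Q}$. So the map $c\mapsto f^c$
extends by continuity to the ring $\bZ_p$ of $p$-adic integers. Such powers
were studied by Mend\`es France and van der Poorten \cite{MP}. They satisfy
$|f^c|=1$ and
\begin{equation}\label{con:val}
 |f^c-f^{c'}|=e^{-Q}\quad\text{if $c-c'\in Q\bZ_p^*$.}
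\end{equation}

Fix a power $j\ge p$ of $p$ and a positive integer $d$ prime to $p$. Choose
$g\ge1$ with $p^g\equiv1 \pmod{d(d+j)}$. For each $i\ge0$, we set
$Q_i=p^{gi^2}$, and we put $d_i=d$ if $i$ is even and $d_i=d+j$ if $i$ is
odd. We define integers $z_i$ and $b_i$ by
\[
 z_0=0,\qquad z_{i+1}=z_i+\frac{Q_{i+1}-Q_i}{d_{i+1}},\qquad
 b_i=d_iz_i-Q_i.
\]
The sequence $(z_i)$ converges in $\bZ_p$ to a limit $\omega$, and we set
\[
 \xi=f^\omega .
\]
The definitions give
\begin{equation}\label{con:b}
 b_{i+1}=d_{i+1}z_i-Q_i=b_i\pm jz_i.
\end{equation}
Since $Q_{i+1}/Q_i$ tends to infinity, we deduce that, as $i\to\infty$,
\begin{equation}\label{con:size}
 z_i=(1+o(1))\frac{Q_i}{d_i},\qquad |b_i|=o(z_i),\qquad
 |b_{i+1}|=(j+o(1))z_i,
\end{equation}
where integers are measured with their usual absolute value.

\begin{lemma}\label{con:lem}
Put $Z_i=X-f^{z_i}$ and $F_i=X^{d_i}-f^{b_i}$. For each large $i$, we have
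\[
 h(Z_i)=z_i,\qquad u(Z_i)=Q_i,\qquad h(F_i)=|b_i|,\qquad u(F_i)=jQ_i,
\]
and $|\xi-f^{b_i/d_i}|=e^{-jQ_i}$. Moreover, $\xi$ is transcendental over
$K$.
\end{lemma}

\begin{proof}
The values of $h$ are clear since $f=(T+1)/T$. Modulo $Q_{i+1}\bZ_p$, we have
$\omega-z_i\equiv-Q_i/d_{i+1}$, and therefore
\[
 d_i\omega-b_i=d_i(\omega-z_i)+Q_i\equiv\pm\frac{jQ_i}{d_{i+1}}.
\]
As $d_i$ and $d_{i+1}$ are prime to $p$, the other formulas follow from
\eqref{con:val} once $Q_{i+1}>jQ_i$. If $\xi$ were algebraic, its minimal
polynomial would be coprime to $F_i$ for large $i$. Then \eqref{not:res}
would give $jQ_i=O(|b_i|+1)$, in contradiction with \eqref{con:size}.
\end{proof}

\begin{proposition}\label{con:prop}
For each $n\ge d+2j-1$, we have $\hw_n(\xi)\ge d(2-1/j)-1$.
\end{proposition}

\begin{proof}
Let $t$ be large. Choose $i$ with $|b_i|\le t<|b_{i+1}|$, and put
\[
 a=\min\big\{j-1,\ \lfloor(t-|b_i|)/z_i\rfloor\big\}\et P=F_iZ_i^a.
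\]
Then $\deg P\le n$, $h(P)\le t$ and $u(P)=(j+a)Q_i$. We also have
$t\le|b_i|+(a+1)z_i$. This is clear if $a<j-1$, and it follows from
\eqref{con:b} if $a=j-1$. Using \eqref{con:size}, we obtain
\[
 \frac{u(P)}{t}\ge \frac{j+a}{a+1}\,d_i-o(1)\ge \frac{2j-1}{j}\,d-o(1),
\]
and we conclude by \eqref{not:U}.
\end{proof}

\section{Traces of units}\label{sec:sim}

We now specialize the parameters. Let $n$ be large in terms of $p$, let $j$
be the power of $p$ with $n^{1/3}\le j<pn^{1/3}$, put
$S=\lceil n^{2/3}\rceil$, and let $d$ be the smallest integer prime to $p$
with
\begin{equation}\label{sim:d}
 2d\ge n+2S+1.
\end{equation}
Define
\[
 \theta=\frac{2(j+1)}{d}+\frac{4(j+1)}{S}\et
 M=1+\frac{(1+1/j)(d+j)}{1-\theta}.
\]
With constants depending only on $p$, we have $\theta=O(n^{-1/3})$ and
\begin{equation}\label{sim:M}
 M=n/2+O(n^{2/3}).
\end{equation}
We assume $n$ so large that $j\le d$ and $\theta<1$. Let $\xi$ be the series
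attached to $j$ and $d$ in Section~\ref{sec:con}, and fix an irreducible
$\pi\in A$ which does not divide $T(T+1)$. The goal of this section is the
following result, in which the condition on $y_n$ will serve to deal with
monic polynomials.

\begin{proposition}\label{sim:prop}
For each large real $q$, there exist $r\ge q/M$, $Y\in K_\infty$ and
$(y_0,\dots,y_n)\in A^{n+1}$ such that
\[
 |Y|\le e^{q-r},\qquad |y_l-Y\xi^l|\le e^{-r}\quad(0\le l\le n),\qquad
 \pi\nmid y_n.
\]
\end{proposition}

Given a large $q$, we choose $i$ with $jQ_i\le q<jQ_{i+1}$, and we write
\[
 Q=Q_i,\quad z=z_i,\quad m=d_{i+1},\quad b=b_{i+1},\quad
 s=\lfloor q/Q\rfloor.
\]
Then $s\ge j$ and $d\le m\le2d$. By \eqref{con:b} and \eqref{con:size}, we
also have
\begin{equation}\label{sim:par}
 mz-b=Q,\qquad |b|\le(j+1)z,\qquad (d-1)z\le Q.
\end{equation}
Put $\cR=A[1/T,1/(T+1)]$ and $L=\cR[X]/(X^m-f^b)$. The element
\[
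 f^b-f^{mz}=f^b(1-f^Q)=-f^bT^{-Q}
\]
is a unit of $\cR$, and it is a multiple of $X-f^z$ in $L$. So $X-f^z$ is a
unit of $L$, and the same is true of $X$. Let
$\langle\,\cdot\,\rangle\colon L\to\cR$ denote the coefficient of $1$ with
respect to the basis $1,X,\dots,X^{m-1}$. This is the trace divided by $m$.
We define
\[
 c_l=\big\langle X^l(X-f^z)^{-s}\big\rangle\in\cR\qquad(l\in\bZ).
\]
The required point will be proportional to a block of consecutive terms of
this sequence. We examine these terms at infinity, at $T$ and $T+1$, and at
$\pi$.

\begin{lemma}\label{sim:lem1}
There is $Y_0\in K_\infty$ with $|Y_0|\le e^q$ and $|c_l-Y_0\xi^l|\le1$ for
each $l\in\bZ$.
\end{lemma}

\begin{proof}
Put $\alpha=f^{b/m}$. Then
\[
 c_l=\frac1m\sum_{\zeta^m=1}(\zeta\alpha)^l(\zeta\alpha-f^z)^{-s}.
\]
The terms with $\zeta\ne1$ have absolute value $1$. The remaining one is
$Y_0\alpha^l$ with $Y_0=(\alpha-f^z)^{-s}/m$. Since $z-b/m=Q/m$, formula
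\eqref{con:val} gives $|Y_0|=e^{sQ}\le e^q$. Finally, Lemma~\ref{con:lem}
shows that $|\alpha^l-\xi^l|\le|\alpha-\xi|=e^{-jQ_{i+1}}\le e^{-q}$.
\end{proof}

\begin{lemma}\label{sim:lem2}
Put $\varphi(l)=\lceil l/m\rceil Q-zl$. For each $l\in\bZ$, we have
\[
 \ord_T(c_l)\ge sz+\varphi(l)\et \ord_{T+1}(c_l)\ge\varphi(s-l).
\]
Moreover, $\varphi(l)\ge-|l|(j+1)z/d$ for each $l$, and $\varphi(l)\ge0$ if
$|l|<d$.
\end{lemma}

\begin{proof}
Put $V=X/f^z$, so that $V^m=f^{-Q}$ and
$c_l=f^{z(l-s)}\langle V^l(V-1)^{-s}\rangle$. For $a\in\bZ$, the element
$\langle V^a\rangle$ is $f^{-Qa/m}$ if $m$ divides $a$, and is $0$ otherwise.

Since $\ord_T(f)=-1$, the powers of $V$ tend to $0$ for the $T$-adic
topology. So $(V-1)^{-s}$ is the sum of a convergent series in $V$ with
coefficients in $\bF_p$. This gives
$\ord_T\langle V^l(V-1)^{-s}\rangle\ge\lceil l/m\rceil Q$, which is the first
estimate. Similarly, since $\ord_{T+1}(f)=1$, we may expand $(V-1)^{-s}$ at
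$T+1$ as $V^{-s}$ times a series in $V^{-1}$. This gives
$\ord_{T+1}\langle V^l(V-1)^{-s}\rangle\ge\lceil(s-l)/m\rceil Q$, which is the
second estimate.

The last assertions follow from \eqref{sim:par}. Indeed, we always have
$\varphi(l)\ge lQ/m-zl=-lb/m$, while $\varphi(l)=-zl$ if $-d<l\le0$ and
$\varphi(l)=Q-zl$ if $0<l<d$.
\end{proof}

\begin{lemma}\label{sim:lem3}
There is an index $l_0$ with $1\le l_0\le m$ such that
$c_{l_0}\notin\pi\cR$. If $s\le S$, it can be chosen with
$d-s\le l_0\le d-1$.
\end{lemma}

\begin{proof}
The elements $X,\dots,X^m$ form a basis of $L$ over $\cR$. If
$c_1,\dots,c_m$ were all in $\pi\cR$, we would have
$\langle G(X-f^z)^{-s}\rangle\in\pi\cR$ for each $G\in L$. This fails for
$G=(X-f^z)^s$, and so the first assertion holds. Next, we note that
\[
 \sum_{a=0}^s\binom sa(-f^z)^{s-a}c_{l+a}=\langle X^l\rangle=0
 \qquad(1\le l\le m-1).
\]
The extreme coefficients of this recurrence are units of $\cR$. Thus, if $s$
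consecutive terms among $c_1,\dots,c_{m-1+s}$ lie in $\pi\cR$, then all of
them do, which we have just excluded. When $s\le S$, this applies to
$c_{d-s},\dots,c_{d-1}$ because $d-s\ge1$ by \eqref{sim:d}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sim:prop}]
Let $l_0$ be as in Lemma~\ref{sim:lem3}, and let $l$ run through the integers
with $l_0-n\le l\le l_0$. If $s\le S$, then \eqref{sim:d} gives
$s-d+1\le l\le d-1$, so that $|l|<d$ and $|s-l|<d$. In this case, we put
$\kappa=0$. If $s>S$, we have $|l|\le2d$ and $|s-l|\le s+2d$, and we put
$\kappa=\lceil(s+2d)(j+1)z/d\rceil$. In both cases, Lemma~\ref{sim:lem2} shows
that $\nu c_l\in A$, where
\[
 \nu=T^{\kappa-sz}(T+1)^\kappa.
\]
We have $|\nu|=e^{-r}$ with $r=sz-2\kappa\ge(1-\theta)sz-2$. Since
$sQ\ge q/(1+1/j)$ and $z\ge(1-o(1))Q/(d+j)$, this yields $r\ge q/M$ for large
$q$. By Lemmas~\ref{sim:lem1} and~\ref{sim:lem3}, all the conditions are
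fulfilled by $Y=\nu Y_0\xi^{l_0-n}$ and
$(y_0,\dots,y_n)=(\nu c_{l_0-n},\dots,\nu c_{l_0})$.
\end{proof}

\section{Gaps between irreducible approximations}\label{sec:gaps}

We turn to the upper bound of Theorem~\ref{thm:A}, over an arbitrary field
$k$. In this section and the next, $\xi$ is any transcendental element of
$K_\infty$ with $|\xi|\le1$, and we assume that
\begin{equation}\label{gaps:hyp}
 \text{$\xi$ has property $U(n,w)$, where $w=2n-D$ and $n\ge529D^2$,}
\end{equation}
for some integer $D\ge1$. We let $C$ be the constant of
Lemma~\ref{not:gel}~(ii). For each large real $s$, we fix a polynomial $P_s$
with $\deg P_s\le n$, $h(P_s)\le s$ and $u(P_s)\ge ws$. As in
\cite[\S5]{Po}, we first isolate its factor of large degree.

\begin{definition}
An irreducible polynomial $F\in K[X]$ is \emph{admissible} if
$n-D\le\deg F\le n$ and $u(F)\ge wh(F)-DC$. The numbers $h(F)$ with $F$
admissible are called \emph{levels}.
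\end{definition}

\begin{lemma}\label{gaps:lem}
For each large $s$, we have $P_s=F_sG_s$, where $F_s$ is admissible,
$\deg G_s\le D$, and
\begin{equation}\label{gaps:eq1}
 u(F_s)\ge(n+D)h(F_s)+(n-2D)s-DC.
\end{equation}
In particular, the set of levels is unbounded.
\end{lemma}

\begin{proof}
If all irreducible factors of $P_s$ had degree less than $n-D$,
Lemma~\ref{not:gel}~(ii) would give $u(P_s)\le(w-1)s+nC$, which is false for
large $s$. So $P_s=F_sG_s$ with $F_s$ irreducible of degree at least $n-D$.
The same lemma gives $u(G_s)\le(n+D)(s-h(F_s))+DC$, and \eqref{gaps:eq1}
follows. Since $s\ge h(F_s)$, the polynomial $F_s$ is admissible. Finally
$u(F_s)$ tends to infinity with $s$, and therefore so does $h(F_s)$.
\end{proof}

A long gap between two levels can only be bridged as in
Section~\ref{sec:con}, by the successive powers of one polynomial. We now show
that a cofactor of degree $D$ leaves room for too few of these powers.

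\begin{proposition}\label{gaps:prop}
If $t<t'$ are large consecutive levels, then $t>7t'/8$.
\end{proposition}

\begin{proof}
Suppose that $t\le7t'/8$, and let $s$ run through $I=[15t'/16,\,t')$. As
$h(F_s)$ is a level smaller than $t'$, it is at most $t$. Since
$15(n-2D)/16>7n/8$, the estimate \eqref{gaps:eq1} gives
$u(F_s)>nh(F_s)+nt$. By \eqref{not:res}, no two of the polynomials $F_s$ with
$s\in I$ are coprime. So we may assume that they are all equal to the same
polynomial $F$. Put $t_0=h(F)$. An admissible polynomial $\tilde F$ with
$h(\tilde F)=t'$ is coprime to $F$ and satisfies
$u(\tilde F)>15nt'/8\ge n(t_0+t')$. Thus \eqref{not:res} yields
\begin{equation}\label{gaps:eq2}
 u(F)\le n(t_0+t').
\end{equation}

Among the irreducible polynomials $Z$ with $\deg Z\le D$ and $h(Z)\le t'$,
choose one for which $u(Z)$ is maximal. Write $G_s=Z^{a_s}E_s$ with $E_s$
prime to $Z$ and $0\le a_s\le D$. By \eqref{not:res}, each irreducible factor
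$E$ of $E_s$ has $u(E)\le Dh(E)+t'\deg E$, and so $u(E_s)\le2Dt'$.
Lemma~\ref{not:gel}~(ii) also gives $a_su(Z)\le na_sh(Z)+Dt'+DC$. Together
with \eqref{gaps:eq2}, this yields
\[
 2ns-Dt'\le u(P_s)\le n(t_0+t')+na_sh(Z)+3Dt'+DC.
\]
On the other hand, we have $a_sh(Z)\le s-t_0$. Put $\ell=t'-t_0$ and
$\eta=5Dt'/n$, and write $s=t'-\sigma$. For $t'\ge C$, the last two
inequalities give
\[
 \ell-2\sigma-\eta\le a_sh(Z)\le\ell-\sigma\qquad(0<\sigma\le t'/16).
\]
We may take $\sigma=\eta$ and $\sigma=4\eta$. So each of the disjoint
intervals $[\ell-3\eta,\ell-\eta]$ and $[\ell-9\eta,\ell-4\eta]$ contains one
of the numbers $0,h(Z),\dots,Dh(Z)$. It follows that $h(Z)\le8\eta$, and then
that
\[
 \frac{t'}{8}\le\ell\le3\eta+8D\eta\le\frac{55D^2t'}{n}.
\]
This contradicts the hypothesis $n\ge529D^2$.
\end{proof}

\section{Relations of small degree}\label{sec:rel}

We keep the assumption \eqref{gaps:hyp}. By Lemma~\ref{not:gel}~(i), we can
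attach to each large level $t$ two coprime primitive polynomials
$P_1,P_2\in A[X]$ of degree at most $n$, with $P_1$ irreducible of degree at
least $n-D$, such that
\begin{equation}\label{rel:pair}
 h(P_l)\le t\et u(P_l)\ge wt-DC\qquad(l=1,2).
\end{equation}
We call $(P_1,P_2)$ a \emph{pair of level $t$}.

We will use the following standard fact (see \cite{CSC}). Suppose that three
non-zero polynomials of $K[X]$ have no common factor and have maximal degree
$m$. Then the $K[X]$-module of their linear relations has a basis of two
elements, with degrees $\mu_1\le\mu_2$ satisfying $\mu_1+\mu_2=m$. Moreover,
the relations of degree less than $\mu_2$ are multiples of the first one, and
so they form a $K$-vector space of dimension $\mu_2-\mu_1$.

\begin{lemma}\label{rel:lem}
Let $(P_1,P_2)$ be a pair of large level $t$. Let $R\in A[X]$ be primitive,
with $\deg R\le n$, $h(R)\le3t/2$ and $u(R)\ge wt-DC$. Then there are
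$A_1,A_2,B\in A[X]$ of degree at most $2D$ and norm at most $e^{12Dt}$ such
that
\[
 A_1P_1+A_2P_2=BR\et B\ne0.
\]
\end{lemma}

\begin{proof}
Let $m$, $\mu_1$ and $\mu_2$ be attached as above to $P_1,P_2,R$, and suppose
that $\mu_1>2D$. The polynomials $X^lP_1$, $X^lP_2$, $X^lR$ with
$0\le l<\mu_2$ span a space of dimension $3\mu_2-(\mu_2-\mu_1)=m+\mu_2$. So
they span all polynomials of degree less than $m+\mu_2$. Those of the first
two kinds are linearly independent, because $\mu_2<n-D\le\deg P_1$. We
complete them to a basis with $\mu_1$ of the third kind. Then
Lemma~\ref{not:det} gives
\[
 wt-DC\le2\mu_2t+\tfrac32\mu_1t=(2m-\mu_1/2)t\le(w-1/2)t,
\]
which is false for large $t$.

Thus $\mu_1\le2D$, and the $6D+3$ polynomials $X^lP_1$, $X^lP_2$, $X^lR$ with
$0\le l\le2D$ are linearly dependent. Cramer's rule provides a non-trivial
relation among them with coefficients in $A$ of degree at most
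$(6D+2)(3t/2)\le12Dt$. Its part $B$ is non-zero, since $P_1$ is prime to $P_2$
and has degree greater than $2D$.
\end{proof}

\begin{proposition}\label{rel:prop}
For each large level $t$, there is a non-zero $\Delta\in A[X]$ with
\[
 \deg\Delta\le4D,\qquad h(\Delta)\le24Dt,\qquad u(\Delta)\ge(n/2-27D)t.
\]
\end{proposition}

\begin{proof}
Let $t'$ be the smallest level with $t'\ge5t/4$. By
Proposition~\ref{gaps:prop}, we have $t'\le10t/7<3t/2$. Choose pairs
$(P_1,P_2)$ and $(R,\tilde R)$ of respective levels $t$ and $t'$.
Lemma~\ref{rel:lem} gives relations
\[
 A_1P_1+A_2P_2=BR\et \tilde A_1P_1+\tilde A_2P_2=\tilde B\tilde R.
\]
The polynomial $\Delta=A_1\tilde A_2-A_2\tilde A_1$ has degree at most $4D$
and norm at most $e^{24Dt}$, and it satisfies
\begin{equation}\label{rel:eq}
 \Delta P_1=\tilde A_2BR-A_2\tilde B\tilde R,\qquad
 \Delta P_2=A_1\tilde B\tilde R-\tilde A_1BR.
\end{equation}
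If $\Delta=0$, then $R$ divides $A_1\tilde B$ and $A_2\tilde B$. As
$\deg R\ge n-D>4D$, this forces $A_1=A_2=0$, against $B\ne0$. So
$\Delta\ne0$.

By \eqref{not:res}, one of $|P_1(\xi)|$ and $|P_2(\xi)|$ is at least
$e^{-2nt}$. By \eqref{rel:pair} at the level $t'$, both $|R(\xi)|$ and
$|\tilde R(\xi)|$ are at most $e^{-(w-1)t'+DC}$. Evaluating \eqref{rel:eq} at
$\xi$, we conclude that, for large $t$,
\[
 u(\Delta)\ge-\log|\Delta(\xi)|\ge\tfrac54(w-1)t-DC-24Dt-2nt\ge(n/2-27D)t.
 \qedhere
\]
\end{proof}

\section{The dual bounds of Davenport and Schmidt}\label{sec:DS}

The two results below are needed only for Corollary~\ref{intro:cor}. Their
proofs transpose to $K_\infty$ arguments from \cite{DS} and \cite{La}. The
field $k$ is arbitrary, and $\xi$ is transcendental with $|\xi|\le1$. For
$\uy=(y_0,\dots,y_n)$ and $P=\sum_{l=0}^n a_lX^l$, we write
$\uy(P)=\sum_{l=0}^n a_ly_l$. If $\uy$ satisfies \eqref{intro:eq}, then
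\begin{equation}\label{DS:eq}
 |\uy(P)-y_0P(\xi)|\le\|P\|e^{-\lambda q}.
\end{equation}

\begin{lemma}\label{DS:lem1}
For $n\ge2$, we have $\hl_n(\xi)\le1/\lfloor n/2\rfloor$.
\end{lemma}

\begin{proof}
We may assume that $n=2m$. For $\uy\in K^{2m+1}$, let $\cA(\uy)$ be the space
of all $P\in K[X]$ of degree at most $m$ with $\uy(X^lP)=0$ for $0\le l\le m$.
If it is not zero, it has a basis of the form
$\Delta,X\Delta,\dots,X^a\Delta$. To see this, put $\Phi=\sum_ly_lX^{-l-1}$.
The condition on $P$ means that $P\Phi=N+O(X^{-m-2})$ for a polynomial $N$.
For two solutions, the polynomial $N_1P_2-N_2P_1$ is $O(X^{-2})$ and so it
vanishes. Thus $N/P$ is independent of $P$. If $\Delta$ is its reduced
denominator, then $P=E\Delta$, and the condition amounts to an upper bound on
$\deg E$.

Suppose that $1/m<\lambda<\hl_{2m}(\xi)$. For each large integer $q$, choose a
non-zero solution $\uy^{(q)}$ of \eqref{intro:eq} with $|y_0|$ minimal. Then
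$1\le|y_0^{(q)}|\le|y_0^{(q+1)}|$. Dirichlet's theorem provides a non-zero
$P\in A[X]$ of degree at most $m$ with $|P(\xi)|<e^{-q-1}$ and
$\|P\|<e^{\lambda q}$. By \eqref{DS:eq}, it belongs to $\cA(\uy^{(q+1)})$. The
corresponding $\Delta$, chosen primitive, divides $P$, and so
$\|\Delta\|<e^{\lambda q}$. Since $\uy^{(q+1)}(\Delta)=0$, we get
\[
 |y_0^{(q)}\Delta(\xi)|\le|y_0^{(q+1)}\Delta(\xi)|<1.
\]
Using \eqref{DS:eq} again, we find that $\uy^{(q)}(X^l\Delta)=0$ whenever
$X^l\Delta$ has degree at most $2m$. Thus
$0\ne\cA(\uy^{(q+1)})\subseteq\cA(\uy^{(q)})$ for each large $q$. So these
spaces have a common non-zero element. By \eqref{DS:eq}, it vanishes at $\xi$,
a contradiction.
\end{proof}

\begin{lemma}\label{DS:lem2}
For $n\ge2$, we have $\tau_{n+1}(\xi)\ge1+1/\hl_n(\xi)$.
\end{lemma}

\begin{proof}
Let $\lambda>\hl_n(\xi)$. There are arbitrarily large $q$ for which
\eqref{intro:eq} has no non-zero solution in $A^{n+1}$. By Mahler's duality
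theorem \cite{Ma1}, the first minimum of a convex body of $K_\infty^{n+1}$ is
the inverse of the last minimum of the dual body. So, for such $q$, there are
$n+1$ linearly independent polynomials $E\in A[X]$ of degree at most $n$ with
\begin{equation}\label{DS:eq2}
 \|E\|\le ce^{\lambda q}\et|E(\xi)|\le ce^{-q},
\end{equation}
where $c\ge1$ is independent of $q$. Choose $a\in A$ with
$ce^{\lambda q}<|a|\le ce^{\lambda q+1}$. We write $a(X-\xi)-\xi^{n+1}$ as a
linear combination of these polynomials over $K_\infty$, and we replace each
coefficient by its polynomial part. Adding $X^{n+1}$, we obtain a monic
polynomial
\[
 P=X^{n+1}-\xi^{n+1}+a(X-\xi)+E\in A[X],
\]
where $E$ satisfies \eqref{DS:eq2}. Then $\|P\|=|P'(\xi)|=|a|$ and
$|P(\xi)|\le ce^{-q}$. So $P$ has a root $\beta$ with
$|\xi-\beta|\le|P(\xi)|/|P'(\xi)|\le e^{-(1+\lambda)q}$ and $H(\beta)\le|a|$.
Since $\xi$ is transcendental, $H(\beta)$ tends to infinity with $q$. Thus
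$\tau_{n+1}(\xi)\ge1+1/\lambda$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For the upper bound, we may assume that $|\xi|\le1$. Put
$D=\lfloor\sqrt n/23\rfloor$. If $D=0$, the bound follows from \eqref{not:U}
and Lemma~\ref{not:gel}~(iii). Suppose that $D\ge1$ and that
$\hw_n(\xi)>2n-D$. Then \eqref{gaps:hyp} holds. For a large real $s$, let $t$
be the largest level with $24Dt\le s$. Proposition~\ref{gaps:prop} gives
$t\ge7s/(192D)$. Since $n/2-27D\ge237D^2$, the polynomial $\Delta$ of
Proposition~\ref{rel:prop} satisfies
\[
 \deg\Delta\le4D,\qquad h(\Delta)\le s,\qquad
 u(\Delta)\ge\frac{7\cdot237}{192}Ds\ge\frac{17}{2}Ds.
\]
So $\xi$ has property $U(4D,17D/2)$, against Lemma~\ref{not:gel}~(iii).

Now suppose that $k$ has characteristic $p>0$. If $n<9p$, the lower bound
follows from Dirichlet's theorem. Otherwise, let $j$ be the power of $p$ with
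\[
 \tfrac12\sqrt{n/p}<j\le\tfrac12\sqrt{pn}.
\]
Then $j\ge p$ and $2j\le n/3$. By convexity, we also have
\[
 4j+n/j\le2\sqrt{pn}+2\sqrt{n/p}\le3\sqrt{pn}.
\]
Choose $d\in\{n-2j,\,n-2j+1\}$ prime to $p$. By Lemma~\ref{con:lem} and
Proposition~\ref{con:prop}, the corresponding series $\xi$ is transcendental
and satisfies
\[
 \hw_n(\xi)\ge(n-2j)(2-1/j)-1=2n-4j-n/j+1\ge2n-3\sqrt{pn}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\xi$, $\pi$ and $M$ be as in Section~\ref{sec:sim}. In view of
\eqref{sim:M}, it suffices to show that $\hl_n(\xi/\pi)\ge1/M$ and
$\tau_n(\xi/\pi)\le M$.

The point $\uy$ of Proposition~\ref{sim:prop} is non-zero and satisfies
\eqref{intro:eq} with $\lambda=1/M$. Up to constant factors, the point
$(\pi^ny_0,\pi^{n-1}y_1,\dots,y_n)$ satisfies the same inequalities for
$\xi/\pi$. This proves the first estimate.

For the second, let $\beta$ be integral over $A$, of degree $m\le n$ and of
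large height. The minimal polynomial $P$ of $\pi\beta$ is congruent to $X^m$
modulo $\pi$, and $h(P)=\log H(\beta)+O(1)$. We apply
Proposition~\ref{sim:prop} with $q=M(h(P)+1)$, so that $r>h(P)$. The element
$\uy(X^{n-m}P)$ of $A$ is congruent to $y_n$ modulo $\pi$, and so it is not
zero. Therefore
\[
 1\le|\uy(X^{n-m}P)|\le\max\big\{|Y|\,|P(\xi)|,\ \|P\|e^{-r}\big\}.
\]
As $\|P\|e^{-r}<1$, we deduce that $|P(\xi)|\ge e^{r-q}\ge\|P\|e^{-q}$. On the
other hand, since $|\xi|=1$, Gauss's lemma gives
$|P(\xi)|\le\|P\|\,|\xi-\pi\beta|$. Thus $|\xi-\pi\beta|\ge e^{-q}$. This
yields $|\xi/\pi-\beta|\ge cH(\beta)^{-M}$ with $c>0$ independent of $\beta$.
\end{proof}

Finally, Lemmas~\ref{DS:lem1} and~\ref{DS:lem2} show that each transcendental
$\xi\in K_\infty$ has $\hl_n(\xi)\le1/\lfloor n/2\rfloor$ and
$\tau_n(\xi)\ge\lfloor(n+1)/2\rfloor$ for $n\ge3$. Together with the two
theorems, this proves Corollary~\ref{intro:cor}.

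\end{document}
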